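\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\la{\lambda}
\newcommand\de{\delta}
\newcommand\Th{\Theta}
\DeclareMathOperator{\sgn}{sgn}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}

\title[A short proof of a Landesman-Lazer theorem]
{A short proof of the Landesman-Lazer theorem at half-eigenvalues
of the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Genoud and Rynne proved that the Dirichlet problem
\begin{gather*}
-\phi_p(u')' - a_+\phi_p(u^+) + a_-\phi_p(u^-) - \la\phi_p(u) = f(x,u),
\\
u(0)=u(1)=0,
\end{gather*}
is solvable at a half-eigenvalue $\la$ under Landesman-Lazer conditions.
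We give a short, self-contained proof. Only the equation for the Pr\"ufer
angle is linearized. This scalar equation is continuously differentiable
in the angle for every $p>1$, and the $p$th power of the Pr\"ufer radius
is an integrating factor for its linearization. Schauder's theorem then
completes the shooting argument, with no need for uniqueness of
trajectories. The original assumptions on the derivative of $f$, and the
non-degeneracy assumption on $a_\pm$, are not required.
\end{abstract}

\maketitle

\section{Introduction}\label{intro.sec}

This note concerns the solvability of the boundary value problem
\begin{gather}
-\phi_p(u')' - a_+\phi_p(u^+) + a_-\phi_p(u^-) - \la\phi_p(u) = f(x,u),
\quad x\in(0,1), \label{eq.eq}
\\
u(0)=u(1)=0. \label{bc.eq}
\end{gather}
Here $\phi_p(s):=|s|^{p-1}\sgn s$ and $u^\pm:=\max\{\pm u,0\}$, and the
data $p>1$, $a_\pm\in C^0[0,1]$ and $\la\in\R$ are given. A solution of
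\eqref{eq.eq} is required to have both $u$ and $\phi_p(u')$ in
$C^1[0,1]$. Our only standing hypothesis on $f$ is the following.
\begin{itemize}
\item[$(f)$]
The function $f:[0,1]\times\R\to\R$ is continuous, $|f|\le K$ for some
constant $K$, and $f_\pm(x):=\lim_{\xi\to\pm\infty}f(x,\xi)$ exist for
each $x\in[0,1]$.
\end{itemize}

We call $\la$ a \emph{half-eigenvalue} if \eqref{eq.eq}-\eqref{bc.eq}
with $f=0$ has a solution $u\ne0$. The next result, from \cite{RYN06},
serves only to label the half-eigenvalues. Signs $\nu\in\{\pm\}$ are
identified with $\pm1$ throughout.

\begin{thm}\label{heval.thm}
Given an integer $k\ge0$ and a sign $\nu$, there is exactly one pair
$(\la,u)=(\la_{k,\nu},u_{k,\nu})$ which solves
\eqref{eq.eq}-\eqref{bc.eq} with $f=0$ and for which $u'(0)=\nu$, all
zeros of $u$ are simple, and exactly $k$ of them lie in $(0,1)$. Every
half-eigenvalue is one of the numbers $\la_{k,\nu}$.
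\end{thm}

The solvability conditions involve the integrals
\[
L_{k,\nu}:=\int_0^1\big(f_+u_{k,\nu}^+-f_-u_{k,\nu}^-\big).
\]

\begin{thm}\label{main.thm}
Let $(f)$ hold and let $k\ge0$. Then \eqref{eq.eq}-\eqref{bc.eq} has a
solution in each of the following cases:
\begin{itemize}
\item[(A)] $\la=\la_{k,+}=\la_{k,-}$ and $L_{k,+}L_{k,-}>0$;
\item[(B1)] $\la=\la_{k,\nu}<\la_{k,-\nu}$ and $L_{k,\nu}<0$, for some
sign $\nu$;
\item[(B2)] $\la=\la_{k,\nu}>\la_{k,-\nu}$ and $L_{k,\nu}>0$, for some
sign $\nu$.
\end{itemize}
\end{thm}

\begin{remark}\label{hyp.rem}
This is the main theorem of Genoud and Rynne \cite[Theorem~1.2]{GR}, with
fewer hypotheses. They also assume that $f$ is $C^1$, that $f_\pm$ are
continuous, and that
\begin{equation}\label{GR.eq}
|\xi|^\rho|f_\xi(x,\xi)| \text{ is bounded, for some $\rho\in[0,1)$ with
$\rho>2-p$.}
\end{equation}
For $p>2$ they further require $a_\pm$ not to vanish at certain critical
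points of solutions of the homogeneous equation.

The bound $|f|\le K$ is in force in \cite{GR} as well. It is stated there
as a consequence of the existence of $f_\pm$, which it is when the limits
are uniform in $x$. If the limits are only pointwise then the bound has
to be assumed: Appendix~\ref{example.sec} shows that the theorem fails
without it.
\end{remark}

\subsection{Previous results}

Conditions of this kind go back to Landesman and Lazer \cite{LL}.
Elementary shooting proofs of the classical semilinear results can be
found in \cite{AMS,HM}. Boscaggin and Garrione \cite{BG} and Sfecci
\cite{SFE} use shooting and angular estimates for planar systems governed
by positive, 2-homogeneous Hamiltonians. Their setting includes
\eqref{eq.eq} when $p=2$ and $a_\pm+\la$ are positive constants.

The closest work is \cite{GR}, and we keep its plan of showing that
$u(1)$ has opposite signs for large positive and large negative initial
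slopes. In \cite{GR} this is done by proving uniqueness and continuous
dependence for a rescaled, degenerate initial value problem, and then
differentiating its solution with respect to the scaling parameter. The
linearized equation has singular coefficients, whose convergence in $L^1$
rests on results from two other papers. A Kneser-type connectedness
argument then deals with non-uniqueness at small slopes. We need none of
these steps. They are replaced by a direct estimate for a regular scalar
equation (Proposition~\ref{angle.prop}) and one application of Schauder's
theorem (Proposition~\ref{fixed.prop}).

The tools we use are known. The Pr\"ufer transformation for the
$p$-Laplacian is due to Elbert \cite{ELB}; see also \cite{DR}.
Transformations of this type have been applied to resonant problems
without jumping, see Man\'asevich and Tak\'a\v c \cite{MT} and Benedikt
and Girg \cite{BEG}. Linearizing the angle equation, with a power of the
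radius as integrating factor, is a device from the study of the
dependence of eigenvalues and half-eigenvalues on the coefficients;
compare \cite{LY,YZ}. The truncation in Proposition~\ref{fixed.prop} is
the usual way of deducing the Poincar\'e-Miranda theorem from Brouwer's.

Rynne returned to resonant problems with jumping nonlinearities in
\cite{RYN16}. We cite that paper from memory and have not been able to
consult it. It may overlap with this note, in its hypotheses or in the
use of a Pr\"ufer angle, so we claim no priority for the weaker
hypotheses in Theorem~\ref{main.thm}.

\section{Preliminary results}\label{prelim.sec}

\subsection{Polar coordinates}

Put $q:=p/(p-1)$, so that $\phi_q=\phi_p^{-1}$, and
\[
g(x,\xi):=(a_+(x)+\la)\phi_p(\xi^+)-(a_-(x)+\la)\phi_p(\xi^-).
\]
In terms of $v:=\phi_p(u')$, equation \eqref{eq.eq} reads
\begin{equation}\label{system.eq}
u'=\phi_q(v),\qquad v'=-g(x,u)-f(x,u).
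\end{equation}

Let $S$ be the generalized sine function. On $[0,\pi_p/2]$, where
$\pi_p:=2\int_0^1(1-y^p)^{-1/p}\,dy$, it is the inverse of
$s\mapsto\int_0^s(1-y^p)^{-1/p}\,dy$, and it is extended to $\R$ by
$S(\pi_p-\theta)=S(\theta)=-S(\theta+\pi_p)$. Thus $S$ is odd, positive on
$(0,\pi_p)$, and zero exactly on $\pi_p\Z$. It follows from the definition
that $S$ and $C:=\phi_p(S')$ are $C^1$, with
\[
|S|^p+|C|^q=1,\qquad C'=-(p-1)\phi_p(S).
\]
The substitution
\begin{equation}\label{polar.eq}
u=rS(\theta),\qquad v=r^{p-1}C(\theta)
\end{equation}
maps $(0,\infty)\times(\R/2\pi_p\Z)$ bijectively onto
$\R^2\setminus\{0\}$, with $r^p=|u|^p+|v|^q$ and with Jacobian
$-(p-1)r^{p-1}\ne0$. So a solution of \eqref{system.eq} has real-valued
$C^1$ polar coordinates $(r,\theta)$ on any interval where $r>0$.

Define
\[
F(x,\theta):=1-|S(\theta)|^p+\frac{S(\theta)\,g(x,S(\theta))}{p-1}.
\]
The function $\xi g(x,\xi)=(a_++\la)(\xi^+)^p+(a_-+\la)(\xi^-)^p$ has
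$\xi$-derivative $p\,g(x,\xi)$, so
\begin{equation}\label{Ftheta.eq}
F_\theta(x,\theta)
=pS'(\theta)\Big(\frac{g(x,S(\theta))}{p-1}-\phi_p(S(\theta))\Big).
\end{equation}
This is continuous, and periodic in $\theta$. Hence $F_\theta$ is
uniformly continuous and $M:=\sup|F_\theta|<\infty$.

\begin{lemma}\label{polar.lem}
Where $r>0$, the polar coordinates of a solution of \eqref{system.eq}
satisfy
\begin{equation}\label{prufer.eq}
\theta'=F(x,\theta)+hS(\theta),\qquad
\frac{r'}{r}=-\frac1pF_\theta(x,\theta)-hS'(\theta),
\end{equation}
with $h:=f(x,u)/((p-1)r^{p-1})$.
\end{lemma}

\begin{proof}
Differentiating \eqref{polar.eq} and $r^p=|u|^p+|v|^q$, and then using
\eqref{system.eq}, gives
\begin{align*}
r^p\theta'&=vu'-\frac{uv'}{p-1}=|v|^q+\frac{u(g+f)}{p-1},
\\
r^{p-1}r'&=\phi_p(u)u'+\frac{\phi_q(v)v'}{p-1}
=rS'(\theta)\Big(\phi_p(u)-\frac{g+f}{p-1}\Big).
\end{align*}
Now divide by $r^p$, and use $g(x,u)=r^{p-1}g(x,S(\theta))$ and
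\eqref{Ftheta.eq}.
\end{proof}

\subsection{Half-eigenvalues}

Since $F$ is Lipschitz in $\theta$, the problem
\begin{equation}\label{free.eq}
\Th'=F(x,\Th),\qquad \frac{R'}{R}=-\frac1pF_\theta(x,\Th),\qquad R(0)=1,
\end{equation}
has unique solutions $(R_\pm,\Th_\pm)$ on $[0,1]$ with $\Th_+(0)=0$ and
$\Th_-(0)=\pi_p$. (Solve the first equation, then integrate the second to
get $R_\pm>0$.) Fix $k\ge0$ and set
\[
d_\nu=d_\nu(\la):=\Th_\nu(1)-\Th_\nu(0)-(k+1)\pi_p .
\]
The next lemma contains all the Sturm theory that we need.

\begin{lemma}\label{sturm.lem}
For each sign $\nu$ and each $\la\in\R$:
\begin{itemize}
\item[$(a)$] if $\la=\la_{k,\nu}$ then $u_{k,\nu}=R_\nu S(\Th_\nu)$ and
$d_\nu=0$;
\item[$(b)$] $d_\nu$ has the sign of $\la-\la_{k,\nu}$;
\item[$(c)$] $|d_+-d_-|<\pi_p$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ The zeros of $u_{k,\nu}$ are simple, so it has polar coordinates on
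$[0,1]$, starting from $(1,\Th_\nu(0))$. By Lemma~\ref{polar.lem} with
$f=0$, these are $(R_\nu,\Th_\nu)$. The zeros are the points where
$\Th_\nu\in\pi_p\Z$, and $\Th_\nu'=1$ there. So $\Th_\nu$ gains exactly
$\pi_p$ across each of the $k+1$ nodal intervals.

$(b)$ Let $\widetilde\Th_\nu$ correspond to a parameter
$\widetilde\la>\la$. Then $y:=\widetilde\Th_\nu-\Th_\nu$ satisfies
\[
y'=by+\frac{\widetilde\la-\la}{p-1}\,|S(\widetilde\Th_\nu)|^p,
\qquad y(0)=0,
\]
where $b:=\int_0^1F_\theta(x,\Th_\nu+sy)\,ds$ is continuous. The forcing
term is non-negative, and it is positive for small $x>0$ because
$\widetilde\Th_\nu'(0)=1$. Hence $y(1)>0$. So $d_\nu$ is strictly
increasing in $\la$, and $(b)$ follows from $(a)$.

$(c)$ The functions $\Th_+$, $\Th_-$ and $\Th_++2\pi_p$ solve the same
Lipschitz equation, so they keep their initial order. Thus
$d_--d_++\pi_p=\Th_-(1)-\Th_+(1)\in(0,2\pi_p)$.
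\end{proof}

\section{Proof of Theorem \ref{main.thm}}\label{proof.sec}

For $\tau\in\R$, a \emph{$\tau$-solution} will mean any solution of
\eqref{system.eq} on $[0,1]$ with
\[
u(0)=0,\qquad v(0)=\tau .
\]
The proof has two ingredients.
\begin{itemize}
\item[$(i)$] We find the final angle $\theta(1)$ of a $\tau$-solution,
asymptotically as $\tau\to\pm\infty$.
\item[$(ii)$] We show that opposite signs of $u(1)$ at $\tau=\pm\tau_0$
force a solution of \eqref{eq.eq}-\eqref{bc.eq}, even if $\tau$-solutions
are not unique.
\end{itemize}
Section~\ref{conclusion.sec} combines them, treating the three cases of
the theorem together.

\subsection{The angle of a large solution}

\begin{prop}\label{angle.prop}
Fix a sign $\nu$. For large $t>0$, every $\nu t$-solution has polar
coordinates on $[0,1]$, with $\theta(0)=\Th_\nu(0)$. Along any sequence of
such solutions with $t\to\infty$, we have $\theta(1)\to\Th_\nu(1)$. If
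$\la=\la_{k,\nu}$ then, moreover,
\begin{equation}\label{limit.eq}
t\big(\theta(1)-\Th_\nu(1)\big)\to\frac{L_{k,\nu}}{(p-1)R_\nu(1)^p}.
\end{equation}
\end{prop}

\begin{proof}
Write $(R,\Th):=(R_\nu,\Th_\nu)$. The symbols $O$ and $o$ refer to
$t\to\infty$ and are uniform in $x$. We have $r(0)^{p-1}=t$. For as long
as $r$ remains positive, \eqref{prufer.eq} gives
$(r^{p-1})'\ge-Mr^{p-1}-K$, and hence
\[
r^{p-1}\ge te^{-M}-K .
\]
So for large $t$ the continuous function $r$ cannot reach zero on
$[0,1]$, and $h=O(1/t)$.

The difference $\de:=\theta-\Th$ satisfies $\de(0)=0$ and
$|\de'|\le M|\de|+|h|$, so by Gronwall's inequality
\begin{equation}\label{delta.eq}
\de=O(1/t).
\end{equation}
In particular, $\theta(1)\to\Th(1)$. Since $F_\theta$ is uniformly
continuous, the radial equations in \eqref{prufer.eq} and \eqref{free.eq}
now give $(\log(r/R))'=o(1)$, and therefore
\begin{equation}\label{radius.eq}
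r^{p-1}=tR^{p-1}(1+o(1)).
\end{equation}

By \eqref{free.eq}, $(R^p)'=-F_\theta(x,\Th)R^p$. Consequently
\[
(tR^p\de)'
=tR^p\big[F(x,\Th+\de)-F(x,\Th)-F_\theta(x,\Th)\de\big]+tR^phS(\theta).
\]
The bracket is $o(1/t)$, by the mean value theorem, \eqref{delta.eq} and
the uniform continuity of $F_\theta$. By \eqref{delta.eq} and
\eqref{radius.eq}, the last term is $f(x,u)RS(\Th)/(p-1)+o(1)$.
Integrating, we obtain
\begin{equation}\label{key.eq}
(p-1)R(1)^p\,t\,\de(1)=\int_0^1f(x,u)\,RS(\Th)\,dx+o(1).
\end{equation}

Now let $\la=\la_{k,\nu}$. Then $RS(\Th)=u_{k,\nu}$ by
Lemma~\ref{sturm.lem}$(a)$, and $t^{-1/(p-1)}u\to u_{k,\nu}$ by
\eqref{delta.eq} and \eqref{radius.eq}. So $u(x)\to\pm\infty$ wherever
$\pm u_{k,\nu}(x)>0$. By $(f)$ and dominated convergence, the integral in
\eqref{key.eq} tends to $L_{k,\nu}$.
\end{proof}

\subsection{Shooting without uniqueness}

\begin{prop}\label{fixed.prop}
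Suppose that there are $\tau_0>0$ and $\kappa\in\{\pm1\}$ such that
\begin{equation}\label{sign.eq}
\kappa\,\tau\,u(1)>0\quad\text{for every $\tau$-solution with
$|\tau|=\tau_0$.}
\end{equation}
Then \eqref{eq.eq}-\eqref{bc.eq} has a solution.
\end{prop}

\begin{proof}
Choose $A>0$ with $|g(x,\xi)|\le A|\xi|^{p-1}$, let
$P:\R\to[-\tau_0,\tau_0]$ be the nearest point map, and consider the
closed convex set
\[
X:=\big\{v\in C^0[0,1]:|v(x)|\le(\tau_0+K)e^{Ax}\text{ on }[0,1]\big\}
\times[-\tau_0,\tau_0].
\]
For $(v,\tau)\in X$, put $u(x):=\int_0^x\phi_q(v)$ and define
$T(v,\tau):=(\hat v,\hat\tau)$ by
\[
\hat v(x):=\tau-\int_0^x\big(g(y,u(y))+f(y,u(y))\big)\,dy,
\qquad \hat\tau:=P\big(\tau-\kappa u(1)\big).
\]
Since $|u(x)|^{p-1}\le(\tau_0+K)e^{Ax}$, we have
\[
|\hat v(x)|\le\tau_0+K+(\tau_0+K)(e^{Ax}-1)=(\tau_0+K)e^{Ax},
\]
and $\hat v'$ is bounded independently of $(v,\tau)$. Thus the continuous
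map $T$ sends $X$ into a compact subset of $X$, by the Arzel\`a-Ascoli
theorem. Schauder's theorem provides a fixed point $(v,\tau)$.

The corresponding pair $(u,v)$ is a $\tau$-solution, and
$\tau=P(\tau-\kappa u(1))$. If $\kappa u(1)>0$ this equation forces
$\tau=-\tau_0$, and if $\kappa u(1)<0$ it forces $\tau=\tau_0$. Both
contradict \eqref{sign.eq}, so $u(1)=0$.
\end{proof}

\subsection{Conclusion of the proof}\label{conclusion.sec}

Let $\sigma$ be the common sign of $L_{k,\pm}$ in case (A), let
$\sigma=-1$ in case (B1), and let $\sigma=1$ in case (B2). By
Lemma~\ref{sturm.lem}, one of $d_\pm$ is zero, so both lie in
$(-\pi_p,\pi_p)$. The same lemma shows that, for each of the two signs
$\nu$, either
\[
\sigma d_\nu>0,
\qquad\text{or}\qquad
\la=\la_{k,\nu},\quad d_\nu=0\quad\text{and}\quad\sigma L_{k,\nu}>0 .
\]
In both situations Proposition~\ref{angle.prop} implies that, once $t$ is
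large enough, the number
\[
D:=\theta(1)-\Th_\nu(0)-(k+1)\pi_p=d_\nu+\big(\theta(1)-\Th_\nu(1)\big)
\]
satisfies $0<\sigma D<\pi_p$ for every $\nu t$-solution. Hence
$\sigma S(D)>0$. Since
\[
u(1)=r(1)S(\theta(1))=\nu(-1)^{k+1}r(1)S(D),
\]
condition \eqref{sign.eq} holds with $\kappa=(-1)^{k+1}\sigma$ and any
sufficiently large $\tau_0$. Theorem~\ref{main.thm} now follows from
Proposition~\ref{fixed.prop}. \hfill$\Box$

\appendix

\section{The bound on $f$ cannot be omitted}\label{example.sec}

This example supports Remark~\ref{hyp.rem} and plays no part in the proof.
Take $p=2$, $a_\pm=0$ and $\la=\pi^2=\la_{0,\pm}$, so that
$u_{0,\pm}=\pm s/\pi$ with $s(x):=\sin\pi x$. Put
$m(\xi):=(1+\xi^2)^{1/4}$ and $\beta(y):=ye^{-y}$, and for $N>1$ define
\[
f(x,\xi):=\tanh(N-\xi)+B(x,\xi),\qquad
B(x,\xi):=m(\xi)\,\beta\big((x-\tfrac12)^2m(\xi)\big)\ge0 .
\]
This function is smooth, and it has the pointwise limits $f_\pm=\mp1$.
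Hence $L_{0,\pm}=-2/\pi^2$ and (A) holds. Also, $|B_\xi|$ is at most a
constant multiple of $|m'|$, so \eqref{GR.eq} holds with $\rho=1/2$. We
claim that, for large $N$, problem \eqref{eq.eq}-\eqref{bc.eq} has no
solution.

Suppose that $u$ is one. The function $W:=u's-us'$ vanishes at $0$ and
$1$, and $W'=-f(x,u)s\le1$. Therefore $|W|\le1$ and
$\int_0^1f(x,u)s=0$. The latter identity implies that $u\ge N$ somewhere,
and that
\begin{equation}\label{B.eq}
\int_0^1B(x,u)\,s\le1 .
\end{equation}
Integrating $(u/s)'=W/s^2$ from $1/2$ gives $|u-ts|\le1$, where
$t:=u(1/2)$. In particular, $t\ge N-1$. On the interval
$t^{-1/4}\le x-\frac12\le2t^{-1/4}$, both $s$ and $m(u)/\sqrt t$ are
uniformly close to $1$ when $t$ is large. So $B(x,u)s\ge c\sqrt t$ there,
with an absolute constant $c>0$. The integral in \eqref{B.eq} is then at
least $ct^{1/4}$, which is a contradiction for large $N$.

\end{document}
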